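\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\N}{\mathcal{N}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}

\title[A short proof of the noncommutative LIL]{A short proof of Kolmogorov's law of the iterated logarithm for noncommutative martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Zeng's law of the iterated logarithm for noncommutative martingales, with the optimal constant $\sqrt2$ of Panja, Ricard and Saha. The earlier proofs rest on Junge's maximal inequality and on Golden--Thompson inequalities. Here the first is replaced by a stopping argument and Jensen's inequality, and the second by Cauchy--Schwarz and one-variable calculus.
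\end{abstract}
\maketitle

\section{Introduction}
The law of the iterated logarithm (LIL) gives the exact size of the largest fluctuations of a random sum. Put $L(x)=\ln\ln x$ for $x\ge e^e$ and $L(x)=1$ for $0\le x\le e^e$. Let $S_n=Y_1+\dots+Y_n$ be a sum of independent centered real random variables whose variance $s_n^2$ tends to infinity. Kolmogorov \cite{Kol} showed that
\[
 \limsup_{n\to\infty}\frac{S_n}{\sqrt{s_n^2L(s_n^2)}}=\sqrt2\quad\text{a.s.}
\]
provided $\|Y_n\|_\infty=o\big(s_n/\sqrt{L(s_n^2)}\big)$, and Stout \cite{Sto} carried this over to martingales. In noncommutative probability, Konwerska \cite{Ko} obtained an upper bound of Hartman--Wintner type for independent sums, and Zeng \cite{Ze} proved the analogue of the upper bound in Stout's theorem. The purpose of this note is to prove Zeng's theorem from first principles.

We work in a von Neumann algebra $\N$ with a normal faithful tracial state $\tau$, and write $\|\cdot\|$ for the operator norm. Let $(\N_k)_{k\ge0}$ be an increasing sequence of unital von Neumann subalgebras, with trace preserving conditional expectations $E_k:\N\to\N_k$. A sequence $(x_n)_{n\ge0}$ is a martingale if $E_n(x_{n+1})=x_n$ for all $n$. As in \cite{Ko,Ze}, the notation
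\[
 \limsup_{n\to\infty}z_n\underset{a.u.}{\le}K
\]
(almost uniform boundedness) means that for all $\eps,\de>0$ some projection $q\in\N$ satisfies $\tau(1-q)<\eps$ and $\limsup_n\|z_nq\|\le K+\de$.

Given a self-adjoint martingale with $x_0=0$, set
\[
 d_n=x_n-x_{n-1},\qquad s_n^2=\Big\|\sum_{k=1}^nE_{k-1}(d_k^2)\Big\|,\qquad u_n=L(s_n^2)^{1/2}.
\]

\begin{theorem}\label{main}
Let $(x_n)_{n\ge0}$ be a self-adjoint martingale in $(\N,\tau)$ with $x_0=0$. Assume that $s_n^2\to\infty$ and that $\|d_n\|\le\al_ns_n/u_n$ for positive numbers $\al_n\to0$. Then
\[
 \limsup_{n\to\infty}\frac{x_n}{s_nu_n}\underset{a.u.}{\le}\sqrt2 .
\]
\end{theorem}

With $2$ in place of $\sqrt2$, this is \cite[Theorem 1]{Ze}. The constant $\sqrt2$, which is optimal already in the commutative case, is due to Panja, Ricard and Saha \cite[Theorem 3.1]{PRS}. Our contribution is the proof.

Zeng's argument starts from an exponential inequality of Junge and Zeng \cite{JZ}, a consequence of the Golden--Thompson inequality. It converts this into $L_p$ bounds, applies Junge's asymmetric Doob inequality \cite{Ju} in the space $L_p(\ell_\infty^c)$, extracts projections by a Chebyshev inequality for that space \cite{Ko}, and optimizes in $p$. The proof in \cite{PRS} takes the same route with two additions. One is Randrianantoanina's Golden--Thompson inequality for three operators \cite{Ra}, used to reach $\sqrt2$. The other is a regularization of the sequence $(\al_n)$, which repairs an inaccuracy in \cite{Ze}. The recent weighted LIL of Panja and Saha \cite{PS} is based on the same exponential and maximal inequalities.

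The proof below needs none of these results, and no noncommutative $L_p$ theory. It comes from two observations. First, the function $f(t)=\tau(e^{a+tb}b^2)$ dominates the second derivative of $\tau(e^{a+tb})$ and satisfies $f'\le\|b\|f$ by Cauchy--Schwarz. Taylor's formula then gives an exponential inequality with the sharp leading constant. Second, Cuculescu's stopping projections \cite{Cu}, formed from $x_n^2$, control $\|x_nq\|$. Since $\cosh(\la x)$ is a convex function of $x^2$, the scalar Jensen inequality turns the exponential moment directly into the required projection, with the same bound as for real martingales.

Three lemmas are proved in Section 2, where the origin of each ingredient is also indicated. Theorem \ref{main} is deduced in Section 3, and Section 4 mentions a question that the method does not settle.

\section{Preliminaries}
We use two standard properties of the trace: $\tau(yz)\ge0$ for $y,z\ge0$, and $\tau(1-\bigwedge_jq_j)\le\sum_j\tau(1-q_j)$ for projections $q_j$.

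The first lemma is a Taylor estimate. Its upper bound is also a consequence of the Golden--Thompson inequality \cite{Ru}, but we prove it directly. The form $\langle\cdot,\cdot\rangle_r$ and the bound \eqref{conv} below are familiar from the Bogoliubov--Duhamel inner product of statistical mechanics; see \cite{DLS}. Controlling a Taylor remainder by a differential inequality is in the spirit of self-concordance \cite{Bach}.

\begin{lemma}\label{taylor}
For self-adjoint $a,b\in\N$,
\[
 0\le\tau(e^{a+b})-\tau(e^a)-\tau(e^ab)\le\tfrac12e^{\|b\|}\tau(e^ab^2).
\]
In particular, $\tau(e^a)\le\tau(e^{a+b})$ if $b\ge0$.
\end{lemma}
\begin{proof}
Let $h\in\N$ be self-adjoint. For $0\le r\le1$, the sesquilinear form $\langle y,z\rangle_r=\tau(e^{rh}ye^{(1-r)h}z^*)$ on $\N$ is positive. Writing $[h,y]=hy-yh$, we have by the trace property
\[
 \frac{d}{dr}\langle y,z\rangle_r=\langle[h,y],z\rangle_r=\langle y,[h,z]\rangle_r .
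\]
Thus $r\mapsto\langle y,y\rangle_r$ has second derivative $\langle[h,y],[h,y]\rangle_r\ge0$. If $y=y^*$, this convex function equals $\tau(e^hy^2)$ at both endpoints, so
\begin{equation}\label{conv}
 0\le\langle y,y\rangle_r\le\tau(e^hy^2).
\end{equation}

Now take $h=a+tb$ and put $f_m(t)=\tau(e^{a+tb}b^m)$. Duhamel's formula $\frac{d}{dt}e^{a+tb}=\int_0^1e^{rh}be^{(1-r)h}\,dr$ gives $f_m'(t)=\int_0^1\langle b,b^m\rangle_r\,dr$. Using Cauchy--Schwarz, \eqref{conv} and $b^4\le\|b\|^2b^2$, we get
\[
 f_0'=f_1,\qquad 0\le f_1'\le f_2,\qquad f_2'\le(f_2f_4)^{1/2}\le\|b\|f_2 .
\]
Hence $0\le f_0''(t)\le f_2(t)\le e^{\|b\|}f_2(0)$ for $0\le t\le1$, and the lemma is Taylor's formula for $f_0$.
\end{proof}

In the next two lemmas, $(x_n)$ is any self-adjoint martingale in $\N$ with $x_0=0$. The exponential inequality is a variant of \cite[Theorem 2.10]{PRS}. As in Oliveira \cite{Ol} and Junge--Zeng \cite{JZ}, we subtract a multiple of the conditional variance in the exponent and argue by induction.

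\begin{lemma}\label{expin}
Let $1<\eta\le2$ and $\la\in\mathbb R$. If $|\la|\,\|d_k\|\le\frac12\ln\eta$ for $1\le k\le N$, then
\[
 \tau(e^{\la x_N})\le\exp\big(\tfrac12\eta\la^2s_N^2\big).
\]
\end{lemma}
\begin{proof}
Put $\kappa=\frac12\ln\eta<\frac12$ and, for $1\le k\le N$,
\[
 v_k=\la^2E_{k-1}(d_k^2),\qquad b_k=\la d_k-\tfrac\eta2v_k,\qquad a_k=b_1+\dots+b_k,
\]
with $a_0=0$. Then $0\le v_k\le\kappa^2$ and $\|b_k\|\le\kappa+\kappa^2$. Since $E_{k-1}(d_k)=0$ and $v_k\in\N_{k-1}$,
\[
 E_{k-1}(b_k)=-\tfrac\eta2v_k,\qquad E_{k-1}(b_k^2)=v_k+\tfrac{\eta^2}4v_k^2\le e^{\kappa^2}v_k .
\]
As $a_{k-1}\in\N_{k-1}$ and $e^{\kappa+2\kappa^2}\le e^{2\kappa}=\eta$, Lemma \ref{taylor} yields
\[
 \tau(e^{a_k})-\tau(e^{a_{k-1}})\le\tau\Big(e^{a_{k-1}}E_{k-1}\big(b_k+\tfrac12e^{\kappa+\kappa^2}b_k^2\big)\Big)\le0 .
\]
So $\tau(e^{a_N})\le1$. Finally $\la x_N-\frac12\eta\la^2s_N^2\le a_N$, and the last assertion of Lemma \ref{taylor} completes the proof.
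\end{proof}

For the maximal inequality we use Cuculescu's construction \cite{Cu}. Applying it to squares to obtain a one-sided bound is the idea behind Batty's noncommutative Kolmogorov inequality \cite{Ba}. Jiao, Luo and Zhou \cite[Proposition 2.5]{JLZ} combined Cuculescu's projections with Azuma's inequality, passing through $L_p$ moments, to bound the two-sided compressions $qx_nq$.

\begin{lemma}\label{maxin}
Let $N\ge0$ and $\la,t>0$. There is a projection $q\in\N$ such that
\[
 \max_{n\le N}\|x_nq\|\le t\qquad\text{and}\qquad\tau(1-q)\le\frac{\tau(\cosh\la x_N)}{\cosh\la t}.
\]
\end{lemma}
\begin{proof}
Let $q_0=1$. For $1\le n\le N$, let $p_n$ be the spectral projection of $q_{n-1}x_n^2q_{n-1}$ for the interval $(t^2,\infty)$. Then $p_n\le q_{n-1}$, and we set $q_n=q_{n-1}-p_n$. Both projections belong to $\N_n$, and
\[
 q_nx_n^2q_n\le t^2,\qquad p_nx_n^2p_n\ge t^2p_n .
\]
Take $q=q_N$. Then $\|x_nq\|\le\|x_nq_n\|\le t$ for $n\le N$.

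Since $E_n(x_N^2)=x_n^2+E_n((x_N-x_n)^2)\ge x_n^2$, we have $\tau(p_nx_N^2)\ge t^2\tau(p_n)$. Summing over $n$ gives $\tau(px_N^2)\ge t^2\tau(p)$ for $p=1-q$. We may assume $p\ne0$. Then $\omega(y)=\tau(py)/\tau(p)$ is a state with $\omega(x_N^2)\ge t^2$. The function $\phi(r)=\cosh(\la\sqrt r)$ is increasing and convex on $[0,\infty)$, being a power series with positive coefficients. Jensen's inequality for the spectral distribution of $x_N^2$ under $\omega$ gives
\[
 \cosh\la t\le\phi\big(\omega(x_N^2)\big)\le\omega\big(\phi(x_N^2)\big)\le\frac{\tau(\cosh\la x_N)}{\tau(p)}.\qedhere
\]
\end{proof}

\section{Law of the iterated logarithm}
It remains to apply the last two lemmas along blocks of geometrically growing variance, as in \cite{Kol,Sto,Ze}.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\eps,\de>0$ and choose $\eta\in(1,2]$ such that $\sqrt{2\eta^3}\le\sqrt2+\de$. For $j\ge2$ put
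\[
 N_j=\max\{n\ge0:s_n^2\le\eta^j\},\qquad\la_j=\sqrt{2\eta^{-j}\ln j},\qquad t_j=\eta^{j+1}\la_j .
\]
Because $s_n$ increases to infinity, the $N_j$ are finite, nondecreasing and unbounded. Note that $L(\eta^j)/\ln j\to1$.

We first check the hypothesis of Lemma \ref{expin}. The function $x/L(x)$ is increasing, so for all large $j$ and all $1\le k\le N_j$,
\[
 \la_j\|d_k\|\le\al_k\la_j\sqrt{\eta^j/L(\eta^j)}=\al_k\sqrt{2\ln j/L(\eta^j)}\le2\al_k .
\]
We have $2\al_k\le\frac12\ln\eta$ except for finitely many $k$, and for each exceptional $k$ we have $\la_j\|d_k\|\to0$ as $j\to\infty$. Hence there is $J\ge3$ such that $\la_j\|d_k\|\le\frac12\ln\eta$ whenever $j\ge J$ and $k\le N_j$. Enlarge $J$ so that also $\sum_{j\ge J}2j^{-\eta}<\eps$.

Let $j\ge J$. Lemma \ref{maxin}, together with Lemma \ref{expin} for $\la=\pm\la_j$, provides a projection $Q_j$ with $\|x_nQ_j\|\le t_j$ for $n\le N_j$ and
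\[
 \tau(1-Q_j)\le2\exp\big(\tfrac12\eta^{j+1}\la_j^2-\la_jt_j\big)=2\exp\big(-\tfrac12\eta^{j+1}\la_j^2\big)=2j^{-\eta}.
\]
Therefore $q=\bigwedge_{j\ge J}Q_j$ satisfies $\tau(1-q)<\eps$. If $j\ge J$ and $N_{j-1}<n\le N_j$, then $s_n^2>\eta^{j-1}$, and so
\[
 \frac{\|x_nq\|^2}{s_n^2u_n^2}\le\frac{t_j^2}{\eta^{j-1}L(\eta^{j-1})}=2\eta^3\,\frac{\ln j}{L(\eta^{j-1})}.
\]
Every large $n$ lies in such a block, and $j\to\infty$ as $n\to\infty$. We conclude that
\[
 \limsup_{n\to\infty}\frac{\|x_nq\|}{s_nu_n}\le\sqrt{2\eta^3}\le\sqrt2+\de.\qedhere
\]
\end{proof}

\section{Further questions}
Zeng \cite[Section 4]{Ze} asked for a noncommutative martingale LIL of Hartman--Wintner type, without Kolmogorov's growth condition. The case of independent sums is treated in \cite{PRS}. Lemma \ref{maxin} places no restriction on the size of the differences, but Lemma \ref{taylor} does, through the factor $e^{\|b\|}$. Applying the present method to that question would therefore require an additional truncation argument, which we have not pursued.

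\end{document}
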